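# Frobenius–Schur indicators in 2-blocks with one simple module

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three conjectures of Sambale on the local determination of Frobenius–Schur indicators. Let $B$ be a real non-principal 2-block with defect pair $(D,E)$. If $B$ is nilpotent, the indicators of its irreducible characters are the Gow indicators of the characters of $D$ with respect to $E$. If $B$ has one simple module, the indicator of its projective indecomposable character is the number of involutions in $E\setminus D$, and this equality holds for each conjugacy class of involutions separately. We prove the last two statements, in a suitable form, for all blocks whose simple modules are conjugate under automorphisms.

## 1. Introduction

For a class function $\chi$ of a finite group $G$, put $\epsilon(\chi)=|G|^{-1}\sum_{g\in G}\chi(g^2)$. Brauer's Problem 14 asks for a group-theoretic description of the number of $\chi\in\mathrm{Irr}(G)$ with $\epsilon(\chi)=1$. Murray and Sambale [MS] recover this number by counting the solutions of $g_1^2\cdots g_n^2=1$ in $G$. A finer question, going back to Gow, is whether the indicators in a 2-block can be read off from a 2-subgroup.

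The relevant subgroup is defined as follows ([G1], [G2], [M1]; see [S1, §3]). A real non-principal 2-block $B$ has a real defect class. Take $x$ in this class, a Sylow 2-subgroup $E$ of $\{g\in G:x^g=x^{\pm1}\}$, and $D=C_E(x)$. Then $D$ is a defect group of $B$ and $|E:D|=2$. The *defect pair* $(D,E)$ is unique up to conjugacy.

Our first result is Conjecture B of [S1].

**Theorem 1.** *Let $B$ be a real, nilpotent, non-principal 2-block with defect pair $(D,E)$. There is a height-preserving bijection $\Gamma:\mathrm{Irr}(D)\to\mathrm{Irr}(B)$ such that*
$$\epsilon(\Gamma(\lambda))=\frac1{|D|}\sum_{e\in E\setminus D}\lambda(e^2)\qquad(\lambda\in\mathrm{Irr}(D)).$$

Call a block of $G$ *homogeneous* if its irreducible Brauer characters are all conjugate under $\mathrm{Aut}(G)$. Blocks with one simple module are homogeneous. Write $\Phi_\varphi$ for the projective indecomposable character attached to $\varphi\in\mathrm{IBr}(G)$.

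**Theorem 2.** *Let $B$ be a real, homogeneous, non-principal 2-block of $G$ with defect pair $(D,E)$ and with $r$ real irreducible Brauer characters. For every $t\in G$ with $t^2=1$,*
$$\sum_{\varphi\in\mathrm{IBr}(B)}\big[(\Phi_\varphi)_{C_G(t)},1_{C_G(t)}\big]=r\,|t^G\cap(E\setminus D)|.$$
*In particular, if $B$ has a unique projective indecomposable character $\Phi$, then*
$$[\Phi_{C_G(t)},1_{C_G(t)}]=|t^G\cap(E\setminus D)|\quad\text{and}\quad\epsilon(\Phi)=|\{x\in E\setminus D:x^2=1\}|.$$

The last two equalities are Conjecture 5 of [S2] and Conjecture C of [S1]. The next result applies to arbitrary 2-blocks. It was obtained in [S1] under the assumption of Conjecture C.

**Theorem 3.** *Let $B$ be any 2-block of $G$ and $(u,b)$ a $B$-subsection with $\mathrm{IBr}(b)=\{\varphi\}$. Then $\sum_{\chi\in\mathrm{Irr}(B)}\epsilon(\chi)d^u_{\chi\varphi}$ equals*

- *$0$, if $b$ is not real;*
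- *$|\{x\in D_b:x^2=u\}|$, if $b$ is principal with defect group $D_b$;*
- *$|\{x\in E_b\setminus D_b:x^2=u\}|$, if $b$ is real and non-principal with defect pair $(D_b,E_b)$.*

Theorem 1 gives a local solution of Brauer's problem for nilpotent blocks. Write $h(\chi)$ for the height of $\chi$.

**Corollary 4.** *For $B$ as in Theorem 1 and $n\ge1$,*
$$|\{(e_1,\dots,e_n)\in(E\setminus D)^n:e_1^2\cdots e_n^2=1\}|=|D|^{n-1}\sum_{\chi\in\mathrm{Irr}(B)}\epsilon(\chi)^n\,2^{(2-n)h(\chi)}.$$
*These numbers determine how many real characters of each height and indicator lie in $B$.*

**Previous results.** Gow [G1] treated blocks of defect zero and determined when no character of height zero has indicator $-1$. Murray [M2], [M3] computed the indicators for cyclic, Klein four and dihedral defect groups. Sambale [S1] counted the real characters in nilpotent blocks and showed that Conjecture C implies Conjecture B. He proved Conjecture B for abelian $D$, and both conjectures for nilpotent blocks of solvable groups. Conjecture C was left open even for nilpotent blocks, and even for solvable groups.

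Recently Jiang, Zhang and Zhou [JZZ] proved the blockwise Alperin weight conjecture for blocks with one simple module. Zhang and Zhou [ZZ] showed that these blocks are Morita equivalent to blocks of solvable groups. Morita equivalences need not preserve indicators, however. The non-principal 2-blocks of $S_3\times C_2$ and $C_3\rtimes C_4$ are isomorphic algebras, and their indicators are $(1,1)$ and $(1,-1)$.

**Method and dependence on the classification.** We prove one formula, (I) below, for groups with a distinguished subgroup of index 2. For nilpotent blocks we bound each class of involutions from below, and a norm computation forces equality (§3). We then develop a Clifford theory for the formula (§4).

Theorem 1 and Corollary 4 do not use the classification of finite simple groups. Nor does Theorem 2 when $B$ is nilpotent or $G$ is solvable. The general cases of Theorems 2 and 3 use it only through Theorem 5.1, which comes from [MNS] and the preprints [JZZ], [ZZ].

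## 2. Graded groups

All groups are finite, and $k$ is an algebraically closed field of characteristic 2. Blocks are identified with their idempotents in group algebras over $k$, and $\omega_b$ is the central character of $b$. For standard block theory see [N] and [L].

A *graded group* is a group $G$ with a subgroup $G^+$ of index 2. Put $G^-=G\setminus G^+$. For $H\le G$, put $H^\pm=H\cap G^\pm$ and let $\mathrm{Inv}(H)$ be the set of involutions in $H^-$. The group $G$ acts on the set $G^+$ by
$$g*x=gxg^{-1}\quad(g\in G^+),\qquad g*x=gx^{-1}g^{-1}\quad(g\in G^-).$$
By linear extension, $G^+$ acts on $kG^+$ by automorphisms and $G^-$ by anti-automorphisms. So $G$ acts compatibly on the blocks, characters and Brauer characters of each normal subgroup contained in $G^+$. Fixed points, stabilizers and relative traces for these objects refer to $*$.

A block $b$ of $G^+$ is *real* if $G$ fixes it. Let $r(b)$ be the number of $G$-fixed members of $\mathrm{IBr}(b)$.

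If $X\subseteq G^-$ is a union of conjugacy classes of $G$, let $k[X]$ be the permutation $kG^+$-module given by ordinary conjugation. Put
$$\ell(b,X)=\text{the composition length of }b\,k[X].$$

An *extended defect group* of a real block $b$ is a 2-subgroup of $G$ which is maximal subject to fixing an element of the support of $b$. The following two lemmas are graded versions of results of Gow [G2] and Murray [M1].

For $R\le G$, put $\mathcal Z_R=\mathrm{Tr}_R^G((kG^+)^R)$. This is an ideal of $\mathcal Z=(kG^+)^G\subseteq Z(kG^+)$.

**Lemma 2.1.** *Let $b$ be real with extended defect group $E$.*

(a) *We have $b\in\mathcal Z_E$. If $z\in\sum_i\mathcal Z_{R_i}$ and $\omega_b(z)\ne0$, then $E$ is conjugate to a subgroup of some $R_i$.*

(b) *The group $E^+$ is a defect group of $b$, and $|E:E^+|=2$. All extended defect groups of $b$ are $G^+$-conjugate.*

(c) *Let $N\trianglelefteq G$ with $N\le G^+$, and suppose that $b$ covers a $G$-fixed block $c$ of $N$. For a coset $y\in\mathrm{Inv}(EN/N)$, put $N_y=N\cup y$. Then $E\cap N_y$ is an extended defect group of $c$ in the graded group $N_y$.*

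*Proof.* We use the following fact.

(T) If $R\le H\le G$, $a\in(kG^+)^R$, and a 2-subgroup $S\le H$ fixes an element $x$ of the support of $\mathrm{Tr}_R^H(a)$, then $S$ is $H$-conjugate into $R$.

Indeed, the coefficient of $x$ is a sum over $H/R$ whose terms are constant on $S$-orbits. It is nonzero, so $S$ fixes a coset.

Let $z=\sum z_i$ with $z_i\in\mathcal Z_{R_i}$ and $\omega_b(z)\neq0$. Then some $bz_i$ is a unit of $b\mathcal Z$, so $b\in\mathcal Z_{R_i}$. Now $b$ is a linear combination of orbit sums, and the orbit sum of $x$ lies in $\mathcal Z_R$ for a Sylow 2-subgroup $R$ of the stabilizer of $x$. Hence $b\in\mathcal Z_R$ for some 2-group $R$ fixing an element of the support of $b$. By (T) and maximality, every extended defect group is $G$-conjugate to $R$. Another application of (T) gives (a).

Write $b=\mathrm{Tr}_E^G(a)$. If $E\le G^+$, then $b=z+t*z$ with $z\in Z(kG^+)$ and $t\in G^-$. This gives $1=\omega_b(b)=2\omega_b(z)=0$. Hence $G=G^+E$ and $b=\mathrm{Tr}_{E^+}^{G^+}(a)$. Since $E^+$ also centralizes an element of the support of $b$, it is a defect group. This proves (b).

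For (c), write $c=\mathrm{Tr}_R^{N_y}(a)$, where $R$ is an extended defect group of $c$. Then $b=bc=\mathrm{Tr}_R^{N_y}(ba)$, so $E\cap N_y$ is $N_y$-conjugate into $R$ by (T). The orders agree, since $E\cap N$ is a defect group of $c$ [N, 9.26]. ∎

We say that a real block $b$ *satisfies* (I) if
$$\ell(b,X)=r(b)\,|X\cap E|\quad\text{for every union of classes }X\subseteq\mathrm{Inv}(G).\tag{I}$$

**Lemma 2.2.** *Let $b$ be any block of $G^+$ and $t\in\mathrm{Inv}(G)$. Then $\ell(b,t^G)\ne0$ if and only if $b$ is real and $t$ lies in an extended defect group of $b$.*

*Proof.* Write $b=\sum b_gg$ and $b^\circ=\sum b_gg^{-1}$. Since $t^G=t^{G^+}$, the module $b\,k[t^G]$ is generated by $v=\sum b_g\,gtg^{-1}$.

Let $p:kG^-\to k[\mathrm{Inv}(G)]$ be the coordinate projection. The elements $gth^{-1}$ and $htg^{-1}$ are mutually inverse, so they have the same image under $p$. Hence $p(btb^\circ)=\sum b_g^2\,gtg^{-1}$. The coefficients of this element are the squares of those of $v$.

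On the other hand, $btb^\circ=b(t*b)t$. This is $0$ if $b$ is not real, and is $bt$ if $b$ is real. Finally, for $g\in G^+$, the element $gt$ is an involution exactly when $t*g=g$. ∎

**Lemma 2.3.** *Let $b$ be real, and let it cover a block $c$ of $N$, where $N\trianglelefteq G$ and $N\le G^+$. Then the stabilizer $S$ of $c$ is graded, and the Fong–Reynolds correspondent $b'$ of $b$ in $S^+$ is real. If $b'$ satisfies* (I), *so does $b$.*

*Proof.* The group $G$ permutes the blocks of $N$ covered by $b$, and $G^+$ is transitive on them. So $G=G^+S$. We have $b'=bc$ and $b=\mathrm{Tr}_S^G(b')$. Thus $b'$ is real. By Lemma 2.1 and equality of defects, an extended defect group of $b'$ is one of $b$.

The functor $U\mapsto cU$ is a Morita equivalence from $b$ to $b'$ whose inverse is induction. In particular, $r(b)=r(b')$. Lemma 2.2, applied to $N\langle t\rangle$ for $t\in X\setminus S$, gives $c\,k[X]=c\,k[X\cap S]$. Hence $\ell(b,X)=\ell(b',X\cap S)$. ∎

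**Lemma 2.4.** *Let $b$ be a block of $G^+$, and let $P\trianglelefteq G$ with $P\le Z(G^+)$. Write bars for images modulo $P$.*

(a) *If $P$ has odd order and acts trivially on $b$, and $b$ is real, then $b$ satisfies* (I) *if and only if $\bar b$ does.*

(b) *Let $P$ be a 2-group, and let $Y\subseteq G^-$ be a union of classes with $y^2\in P$ for all $y\in Y$. If $b$ is not real, then $\ell(b,Y)=0$. If $b$ is real with extended defect group $E$ and $\bar b$ satisfies* (I), *then $\ell(b,Y)=r(b)|Y\cap E|$.*

*Proof.* In both cases $\bar b$ is a block with the same simple modules as $b$, and its defect groups are the images of those of $b$ [N, 9.9, 9.10]. So $b$ is real exactly when $\bar b$ is. In that case $\bar b$ is a trace from $\bar E$. Comparing orders shows that $\bar E$ is an extended defect group of $\bar b$.

(a) By Sylow's theorem, the involutions in a coset belonging to $\mathrm{Inv}(\bar G)$ form one $P$-orbit. So the classes in $\mathrm{Inv}(G)$ correspond to those in $\mathrm{Inv}(\bar G)$. Moreover, $b\,k[X]\cong\bar b\,k[\bar X]$ and $|X\cap E|=|\bar X\cap\bar E|$.

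(b) An element of odd order which centralizes $\bar y$ also centralizes $y$, since $P$ is a central 2-subgroup of $G^+$. So $k[Y]$ has the same Brauer character as $\bigoplus_C k[C]^{\oplus f(C)}$. Here $C$ runs over the classes in $\mathrm{Inv}(\bar G)$, and $f(C)=|Y\cap yP|$ for $\bar y\in C$. Now apply Lemma 2.2 or (I) to $\bar b$, noting that $P\le E$. ∎

## 3. Nilpotent blocks

We recall the Broué–Puig theorem ([BP]; see also [L, Chapter 8]). Let $b$ be a nilpotent block of $G^+$ with maximal Brauer pair $(D,b_D)$. For $Q\le D$, let $(Q,b_Q)\le(D,b_D)$, and write $b_u=b_{\langle u\rangle}$. Then:

- The pairs $(u,b_u)$ and $(v,b_v)$ are $G^+$-conjugate if and only if $u$ and $v$ are $D$-conjugate.
- Each $b_u$ is nilpotent with defect group $C_D(u)$, and it has a unique irreducible Brauer character $\varphi_u$.
- There is a height-preserving bijection $\mathrm{Irr}(D)\to\mathrm{Irr}(b)$, $\lambda\mapsto\chi_\lambda$, with $d^u_{\chi_\lambda\varphi_u}=\delta(u)\lambda(u)$. Here $\delta$ is a class function on $D$ with $|\delta(u)|=1$ and $\delta(1)=1$.

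We also use the standard facts that nilpotency passes to central quotients, Fong–Reynolds correspondents, direct products, dual blocks and twists by linear characters.

Let $\alpha$ be a class function of $G^+$. For $u\in D$, expand the function $s\mapsto\alpha(us)$ on the elements of odd order in $C_{G^+}(u)$ in irreducible Brauer characters. Let $d\alpha(u)$ be the coefficient of $\varphi_u$. Brauer's second main theorem gives
$$d\alpha=\delta\sum_{\lambda\in\mathrm{Irr}(D)}[\alpha,\chi_\lambda]\,\lambda.\tag{3.1}$$

For any graded group $G$ and $g\in G^+$, put
$$Y_g=\{y\in G^-:y^2=g\},\qquad\theta_G(g)=|Y_g|.$$
For $\chi\in\mathrm{Irr}(G^+)$, the number $[\theta_G,\chi]$ is the Gow indicator of $\chi$. It is $\pm1$ if $\chi$ is $G$-fixed, and $0$ otherwise [G1, Lemma 2.1].

Let $u\in G^+$ be a 2-element, and let $s\in C_{G^+}(u)$ have odd order. Splitting a square root of $us$ into its 2-part and its odd part gives
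$$\theta_G(us)=|Y_u\cap C_G(s)|.\tag{3.2}$$
Thus $s\mapsto\theta_G(us)$ is the Brauer character of $k[Y_u]$.

**Theorem 3.1.** *Every real nilpotent block $b$ satisfies* (I). *Moreover, if $E$ is an extended defect group and $D=E^+$, then $d\theta_G=\theta_E$ for a suitable choice of $b_D$.*

*Proof.* We use induction on $|G|$. Note that $r(b)=1$.

The truncation $\mathrm{Br}_D(b)$ is a sum of blocks of $C_{G^+}(D)$, and its support contains an $E$-fixed element $x$. Two blocks interchanged by $E$ have the same coefficient at $x$. So we can choose $b_D$ to be $E$-fixed and to have $x$ in its support. The action of $G$ on Brauer pairs preserves inclusion. Hence $e*b_Q=b_{eQe^{-1}}$ for $e\in E$ and $Q\le D$.

**Step 1.** *Let $u\in D$ and $R=C_E(u)$. If $R\le D$, then no element of $C_G(u)^-$ fixes $b_u$. Otherwise $b_u$ is real in $C_G(u)$, with extended defect group $R$.* (Compare [M3, §2].)

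Suppose that $y\in C_G(u)^-$ fixes $b_u$. Take $e\in E^-$ and put $v=eue^{-1}$. Then $ey\in G^+$ conjugates $(u,b_u)$ to $(v,b_v)$. So $v$ is $D$-conjugate to $u$, and $R\not\le D$.

Conversely, suppose that $R\not\le D$. Then $R$ fixes $b_u$, so $b_u$ is real. Since $|R|=2|C_D(u)|$, it suffices to show that $R$ fixes an element of the support of $b_u$.

Put $\mathcal N=\sum_{S<R}\mathrm{Tr}_S^R((kG^+)^S)$. This is the set of $R$-fixed elements of $kG^+$ whose support contains no $R$-fixed group element. If $a$ is $R$-fixed, then $a\,\mathrm{Tr}_S^R(w)\,a=\mathrm{Tr}_S^R(awa)$. Hence $a\mathcal Na\subseteq\mathcal N$.

Put $Q_0=\langle u\rangle$ and $Q_{i+1}=N_D(Q_i)$. The group $R$ normalizes each $Q_i$ and fixes each $b_{Q_i}$. If $b_{Q_i}\in\mathcal N$, then its truncation $w=\mathrm{Br}_{Q_{i+1}}(b_{Q_i})$ lies in $\mathcal N$, and so does $b_{Q_{i+1}}=b_{Q_{i+1}}wb_{Q_{i+1}}$. Since $b_D\notin\mathcal N$, we conclude that $b_u\notin\mathcal N$.

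**Step 2.** *Let $1\ne u\in D$, and let $Y\subseteq C_G(u)^-$ be a union of $C_G(u)$-classes with $y^2\in\langle u\rangle$ for all $y\in Y$. Then*
$$\ell(b_u,Y)=|Y\cap E|.\tag{3.3}$$

If $C_G(u)\le G^+$, then $Y$ is empty. Otherwise apply Step 1 and Lemma 2.4(b) to $C_G(u)$, with $P=\langle u\rangle$. If $b_u$ is real, its image modulo $P$ satisfies (I) by induction. If it is not real, both sides of (3.3) vanish.

**Step 3.** *We have $d\theta_G=\theta_E$.*

By (3.2), $d\theta_G(u)=\ell(b_u,Y_u)$. By (3.3), this equals $\theta_E(u)$ for $u\ne1$.

By (3.1), $d$ restricts to an isometry from $\mathbb C\,\mathrm{Irr}(b)$ onto $\mathbb C\,\mathrm{Irr}(D)$. It commutes with the action of $e\in E^-$, because $e*\varphi_u=\varphi_{e*u}$. Comparing traces shows that $e$ fixes equally many characters in $\mathrm{Irr}(b)$ and in $\mathrm{Irr}(D)$ (compare [S1, Theorem A]). The description of Gow indicators, applied to $G$ and to $E$, now gives
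$$[d\theta_G,d\theta_G]=\sum_{\chi\in\mathrm{Irr}(b)}[\theta_G,\chi]^2=\sum_{\lambda\in\mathrm{Irr}(D)}[\theta_E,\lambda]^2=[\theta_E,\theta_E].$$
The functions $d\theta_G$ and $\theta_E$ have the same norm, agree outside $1$, and are non-negative at $1$. So they agree at $1$ as well. That is,
$$\ell(b,\mathrm{Inv}(G))=|\mathrm{Inv}(E)|.\tag{3.4}$$

**Step 4.** *For each class $X\subseteq\mathrm{Inv}(G)$, we have $\ell(b,X)\ge|X\cap E|$.*

If $D=1$, then $|X\cap E|\le1$, and Lemma 2.2 applies. Otherwise choose $1\ne z\in D\cap Z(E)$, and let $\pi$ be the ordinary permutation character of $G^+$ on $X$. By (3.1), $\delta^{-1}d\pi$ is a character of $D$ or zero. Using (3.3), we obtain
$$\ell(b,X)=d\pi(1)\ge|d\pi(z)|=\ell(b_z,X\cap C_G(z))=|X\cap E|.$$

By (3.4), the sum of these inequalities over all classes is an equality. So each is an equality. ∎

## 4. Clifford theory

**Lemma 4.1.** *If $b$ is a homogeneous block of a group $H$ with defect group $D$, then $|\mathrm{IBr}(b)|$ is odd and $\varphi(1)_2=|H:D|_2$ for all $\varphi\in\mathrm{IBr}(b)$.*

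*Proof.* We have $\dim kHb=|\mathrm{IBr}(b)|\,\Phi_\varphi(1)\varphi(1)$. By a theorem of Brauer [N, 3.28], its 2-part is $|H|_2|H:D|_2$. Now $|H|_2$ divides $\Phi_\varphi(1)$, and $|H:D|_2$ divides $\varphi(1)$. ∎

**Lemma 4.2.** *Let $N\trianglelefteq K$ with $K/N$ abelian of odd order, and let $c$ be a block of $N$.*

(a) *The linear characters of $K/N$ permute the blocks of $K$ covering $c$ transitively.*

(b) *Suppose that $K=H^+$ for a graded group $H$ which normalizes $N$ and fixes $c$. Then at least one of these blocks is real. If $H/N$ is abelian, exactly one is real.*

*Proof.* Fix $\xi\in\mathrm{Irr}(c)$. Every block covering $c$ contains a character over $\xi$ [N, 9.4]. If $\chi$ lies over $\xi$, then $(\chi_N)^K=\sum_{\lambda\in\mathrm{Irr}(K/N)}\lambda\chi$. So every irreducible character over $\xi$ has the form $\lambda\chi$. This proves (a).

The number of covering blocks is therefore odd, so one of them, say $\beta$, is real. If $H/N$ is abelian, then $H^-$ inverts each $\lambda$. If $\lambda\beta$ is also real, then $\lambda^{-1}\beta=\lambda\beta$. As $\lambda$ has odd order, $\lambda\beta=\beta$. ∎

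The next lemma uses the centralizer algebra studied by Dade [D].

**Lemma 4.3.** *Let $N\trianglelefteq H$, let $c$ be an $H$-stable block of $N$, and let $\mathcal Y$ be a finite $H/N$-set. Let $U=\bigoplus_{y\in\mathcal Y}U_y$ and $U'=\bigoplus_{y\in\mathcal Y}U'_y$ be $kHc$-modules with $hU_y=U_{hy}$ and $hU'_y=U'_{hy}$ for $h\in H$. Assume that, for every $y$:*

1. *$\dim U_y=\dim U'_y$;*
2. *whenever $hN$ has odd order and fixes $y$, the modules $U_y$ and $U'_y$ lie in one and the same block of $\langle N,h\rangle$.*

*Then $\dim bU=\dim bU'$ for every block $b$ of $H$ covering $c$.*

*Proof.* The algebra $\mathcal C=(kHc)^N$ contains $b$ and is graded by $H/N$. Its identity component $\mathcal C_1=Z(kNc)$ is local. It suffices to show that $U$ and $U'$ have the same composition factors as $\mathcal C$-modules.

An element of a graded component $\mathcal C_x$ has a power in $\mathcal C_1$, so it is a unit or is nilpotent. The non-units in the graded components span an ideal $J$. This ideal is spanned by nilpotent elements and is therefore nilpotent. If $v\in\mathcal C_x$ is a unit, then $\mathcal C_x=v\mathcal C_1$. Hence $\mathcal C/J$ is a twisted group algebra of the group of those $x$ for which $\mathcal C_x$ contains a unit.

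Modules for this twisted group algebra are modules for a finite central extension with kernel of odd order. Their composition factors are determined by their Brauer characters. So it suffices to prove that a unit $v\in\mathcal C_x$, with $x$ of odd order, has the same characteristic polynomial on $U$ and on $U'$.

Consider an $\langle x\rangle$-orbit in $\mathcal Y$, of length $n$ and containing $y$. On the sum of the corresponding summands of $U$, the characteristic polynomial of $v$ is $f(T^n)$, where $f(T)$ is that of $v^n$ on $U_y$. The same holds for $U'$.

Write $x^n=hN$. The algebra $k\langle N,h\rangle c$ is generated by $kNc$ and $v^n$, so $v^n$ is central in it. By (2), $v^n$ has a single eigenvalue on $U_y\oplus U'_y$. By (1), the two characteristic polynomials agree. ∎

We can now express the left side of (I) in terms of a normal subgroup.

**Proposition 4.4.** *Let $b$ be a real block of $G^+$ with extended defect group $E$. Let $N\trianglelefteq G$ with $N\le G^+$, and suppose that $b$ covers a $G$-fixed block $c$ of $N$. Assume:*

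(i) *$\mathrm{IBr}(b)$ is an orbit of a group $A$ which stabilizes $N$, where $\mathrm{Inn}(G^+)\le A\le\mathrm{Aut}(G^+)$.*

(ii) *Formula* (I) *holds for the real homogeneous blocks of every graded group $G_1$ having a normal subgroup $Z_1\le Z(G_1^+)$ of odd order such that $G_1^+/Z_1$ embeds in $G^+/N$.*

*For $y\in\mathrm{Inv}(G/N)$, let $r_y$ be the number of $y$-fixed members of $\mathrm{IBr}(c)$. Then $r_y$ is odd, and for every union of classes $X\subseteq\mathrm{Inv}(G)$,*
$$\ell(b,X)=r(b)\sum_{y\in\mathrm{Inv}(EN/N)}\frac{\ell(c,X\cap y)}{r_y}.\tag{4.1}$$

*Proof.* Each member of $\mathrm{IBr}(c)$ lies under a member of $\mathrm{IBr}(b)$ [N, 9.4]. So $A$ is transitive on $\mathrm{IBr}(c)$. Let $m$ be the common degree of these characters. By Lemma 4.1, $|\mathrm{IBr}(c)|$ is odd, and hence so is $r_y$.

The $G^+$-orbits on $\mathrm{IBr}(c)$ are permuted transitively by $A$, so they have odd length. Choose one $E$-fixed character from each $G$-stable $G^+$-orbit, and call the resulting set $\Psi$. In Steps 1 and 2 we fix $\psi\in\Psi$. Its stabilizer $T$ in $G$ contains $EN$ and has odd index.

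**Step 1: a graded Clifford extension.** Let $\Delta:N\to\mathrm{GL}_m(k)$ afford $\psi$. Put
$$M^+=\{P\in\mathrm{GL}_m(k):(\det P)^{|N|}=1\},\qquad M=M^+\rtimes\langle\gamma\rangle,$$
where $\gamma$ has order 2 and acts as the inverse transpose. Let $\hat T$ be the group of pairs $(g,P)\in(T^+\times M^+)\cup(T^-\times M^-)$ such that
$$P\Delta(n)P^{-1}=\Delta(gng^{-1})\quad\text{for all }n\in N.$$

Since $T$ fixes $\psi$, the projection $\hat T\to T$ is surjective. Its kernel $Z_1$ is a finite group of scalars. So $Z_1$ has odd order, is central in $\hat T^+$, and is inverted under conjugation by $\hat T^-$.

Embed $N$ as a normal subgroup of $\hat T$ by $n\mapsto(n,\Delta(n))$, and put $G_1=\hat T/N$. Then $G_1/Z_1=T/N$. The second projection defines a $k\hat T^+$-module $V$ extending $\Delta$. Its Brauer character is $\hat T$-fixed, since a matrix and its transpose have the same eigenvalues.

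Let $j\in kZ_1$ be the primitive idempotent on which each scalar $\zeta\in Z_1$ acts as $\zeta^{-1}$. It is $G_1$-fixed. For a $kG_1^+j$-module $W$, the group $Z_1$ acts trivially on $V\otimes W$, and we put
$$F_\psi(W)=\mathrm{Ind}_{T^+}^{G^+}(V\otimes W).$$
By Clifford theory, $F_\psi$ is exact and fully faithful. It gives a bijection from the simple $kG_1^+j$-modules to the simple $kG^+$-modules lying over $\psi$. This bijection commutes with the action $*$ of $\hat T$.

The functor $F_\psi$ maps indecomposable modules to indecomposable modules. So it maps each block into a single block. Let $\mathcal B_\psi$ be the set of real blocks of $kG_1^+j$ which are mapped into $b$. A $G$-fixed member of $\mathrm{IBr}(b)$ lies over exactly one member of $\Psi$. Hence
$$r(b)=\sum_{\psi\in\Psi}\ \sum_{\beta\in\mathcal B_\psi}r(\beta).\tag{4.2}$$

The stabilizer $A_\psi$ is transitive on the members of $\mathrm{IBr}(b)$ over $\psi$. For $\alpha\in A_\psi$, choose $P_\alpha\in\mathrm{GL}_m(k)$ with $\Delta(\alpha(n))=P_\alpha\Delta(n)P_\alpha^{-1}$. Then
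$$(g,P)\mapsto(\alpha(g),P_\alpha PP_\alpha^{-1})$$
is an automorphism of $\hat T^+$. It stabilizes $N$, centralizes $Z_1$, and fixes $V$ up to isomorphism. It therefore induces an automorphism of $G_1^+$ which corresponds to $\alpha$ under $F_\psi$. Thus each $\beta\in\mathcal B_\psi$ is homogeneous, and it satisfies (I) by (ii).

**Step 2: extended defect groups.** *An extended defect group $E_\beta$ of $\beta\in\mathcal B_\psi$ maps isomorphically onto a $G/N$-conjugate of $EN/N$.*

Define an algebra homomorphism
$$\pi:kT^+\to\mathrm{Mat}_m(k)\otimes kG_1^+j,\qquad g\mapsto P\otimes\overline{(g,P)}\,j.$$
The value does not depend on the lift $(g,P)$ of $g$.

Let $\hat T$ act on the second factor by $*$. On the first factor, let $(h,P)$ act by $Y\mapsto PYP^{-1}$ and $(h,P\gamma)$ by $Y\mapsto PY^{\mathsf T}P^{-1}$, where $P\in M^+$. The subgroup $Z_1$ acts trivially, so $T$ acts, and $\pi$ is $T$-equivariant. By Schur's lemma, the $N$-fixed points of the target are $1\otimes kG_1^+j$.

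Let $b_T$ be the truncation of $b$ to $T^+$. It is $T$-fixed, so $\pi(b_T)=1\otimes z$ with $z$ fixed by $G_1$. If $W$ is a simple module in $\beta$, then $b$ acts as the identity on $F_\psi(W)$. Projecting onto the summand $V\otimes W$ shows that $b_T$ acts as the identity there. Hence $\omega_\beta(z)=1$.

Since $b\in\mathcal Z_E$, Mackey's formula expresses $b_T$ as a sum of traces to $T$ from subgroups $R=T\cap gEg^{-1}$. Each of these is also a trace from $RN$. Applying $\pi$ expresses $z$ as a sum of traces to $G_1$ from the preimages of the groups $RN/N$. We may replace these preimages by their Sylow 2-subgroups, since the indices are odd. By Lemma 2.1(a), $E_\beta$ maps injectively into a conjugate of $EN/N$.

It remains to compare orders. Put $D=E^+$. We have $\dim F_\psi(W)=|G:T|\,m\dim W$. Taking 2-parts and using Lemma 4.1 gives
$$|G^+:D|_2=|N:D\cap N|_2\,|G_1^+:E_\beta^+|_2.$$
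Since $|G_1^+|_2=|G^+:N|_2$, we get $|E_\beta^+|=|DN/N|$. This proves the claim.

**Step 3: two modules.** For $y\in\mathcal Y=\mathrm{Inv}(G/N)$, put
$$f(y)=n\,\ell(c,X\cap y)/r_y,$$
where $n>0$ is a common multiple of the $r_y$. Then $f$ is constant on classes and takes non-negative integer values. Put
$$U=(c\,k[X])^{\oplus n},\qquad U_y=(c\,k[X\cap y])^{\oplus n}.$$

For $\psi\in\Psi$, with the notation of Step 1, put
$$W_\psi=\bigoplus_C(j\,k[C])^{\oplus f(C)}.$$
Here $C$ runs over the classes in $\mathrm{Inv}(G_1)$, and $f(C)$ is the value of $f$ on the image of $C$ in $G/N$. Put $U'=\bigoplus_{\psi\in\Psi}F_\psi(W_\psi)$.

Non-real blocks annihilate $W_\psi$ by Lemma 2.2. By Steps 1 and 2, for $\beta\in\mathcal B_\psi$ the length of $\beta W_\psi$ is $r(\beta)\sum_{y\in\mathrm{Inv}(EN/N)}f(y)$. By (4.2), the length of $bU'$ is therefore $n$ times the right side of (4.1). The length of $bU$ is $n$ times the left side. All simple modules in $b$ have the same dimension, so it remains to prove that $\dim bU=\dim bU'$.

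**Step 4: comparison.** We verify the hypotheses of Lemma 4.3 for $N\trianglelefteq G^+$.

The fibre in $G_1$ of $y\in\mathrm{Inv}(T/N)$ has the form $\hat yZ_1$ for an involution $\hat y$. It consists of involutions, and $Z_1$ permutes them regularly by conjugation. So $j\,k[\hat yZ_1]$ has dimension 1. We obtain $W_\psi=\bigoplus_y(W_\psi)_y$, where $(W_\psi)_y$ is the sum of $f(y)$ copies of this space. Put $(W_\psi)_y=0$ for $y\notin T/N$, and define
$$U'_y=\bigoplus_{\psi\in\Psi}\ \bigoplus_{gT^+\in G^+/T^+}g\otimes\big(V\otimes(W_\psi)_{g^{-1}yg}\big).$$
The condition $g^{-1}yg\in T/N$ says that $y$ fixes $g*\psi$. Every $y$-fixed member of $\mathrm{IBr}(c)$ occurs exactly once in this way. Hence
$$\dim U'_y=r_y\,m\,f(y)=\dim U_y.$$

Now let $hN\in G^+/N$ have odd order and centralize $y$. Let $H$ be the graded group with $H/N=\langle hN,y\rangle$. By Lemma 4.2, $H^+$ has a unique real block covering $c$. By Lemma 2.2, $U_y$ lies in this block. To show that $U'_y$ does too, we show that it is a sum of simple $kH^+$-modules with $y$-fixed Brauer characters.

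The group $H^+$ permutes the summands in the definition of $U'_y$. Consider the orbit of a nonzero summand. After conjugating $y$ and $H$, we may assume that this summand is $V\otimes(W_\psi)_y$. Its stabilizer is $K=H^+\cap T$.

Let $K_1$ be the preimage of $K/N$ in $G_1^+$. Since $Z_1$ is regular on $\hat yZ_1$, we have $K_1=Z_1\times C_{K_1}(\hat y)$. The second factor acts trivially on $j\,k[\hat yZ_1]$. Under $*$, the element $\hat y$ fixes $Z_1$ pointwise and stabilizes $C_{K_1}(\hat y)$. So it fixes the Brauer character of the $K_1$-module $j\,k[\hat yZ_1]$.

Thus $V\otimes j\,k[\hat yZ_1]$ affords a $y$-fixed extension of $\psi$ to its inertia group $K$ in $H^+$. It induces to a simple $kH^+$-module with $y$-fixed Brauer character. The sum over our orbit is a direct sum of copies of this module.

Lemma 4.3 now gives $\dim bU=\dim bU'$. ∎

Formula (4.1) can also be used in the opposite direction.

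**Corollary 4.5.** *Let $G$ be graded and $N\trianglelefteq G$, with $N\le G^+$ and $G^+/N$ abelian of odd order. Let $t\in\mathrm{Inv}(G)$ fix a block $c$ of $N$. If all blocks of $G^+$ covering $c$ are nilpotent, then $c$ satisfies* (I) *in $N\langle t\rangle$.*

*Proof.* By the Fong–Reynolds correspondence, we may assume that $G$ fixes $c$. By Lemma 4.2, some real block $b$ of $G^+$ covers $c$. A Sylow 2-subgroup of $G/N$ has order 2, so $b$ has an extended defect group $E$ with $EN=N\langle t\rangle$. By Lemma 2.1(c), $E$ is also an extended defect group of $c$.

Proposition 4.4 applies with $A=\mathrm{Inn}(G^+)$. Indeed, $b$ has one simple module, and (ii) follows from Theorem 3.1 because the groups $G_1^+$ have odd order. Together with Theorem 3.1 for $b$, this gives
$$\ell(c,X\cap tN)=r(c)\,\ell(b,X)=r(c)\,|X\cap E|\tag{4.3}$$
for every $G$-class $X\subseteq\mathrm{Inv}(G)$.

The $N$-classes $C$ in $X\cap tN$ are permuted transitively by $N_{G^+}(N\langle t\rangle)$. This group fixes $c$, so the numbers $\ell(c,C)$ are all equal. It also permutes the extended defect groups of $c$, which are $N$-conjugate. So the numbers $|C\cap E|$ are all equal. Dividing (4.3) by the number of these classes proves (I). ∎

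## 5. Homogeneous blocks

The following is our only input from the classification. Apart from a small check for the Ree groups, it is contained in [MNS], [JZZ] and the proof of [ZZ, Proposition 3.1].

**Theorem 5.1.** *Let $L$ be quasisimple with $|Z(L)|$ odd. Let $c$ be a homogeneous 2-block of $L$ on which $Z(L)$ acts faithfully. Then there is a group $\tilde L$ containing $L$ as a normal subgroup such that:*

- *$\tilde L/L$ is abelian of odd order;*
- *all blocks of $\tilde L$ covering $c$ are nilpotent;*
- *the action of $\mathrm{Aut}(L)$ on $L$ extends to an action on $\tilde L$ by automorphisms.*

*Proof.* If $c$ is nilpotent, take $\tilde L=L$. By [MNS, Proposition 2.6, Theorem 2.8, Propositions 2.11 and 3.1], $c$ is nilpotent if $L/Z(L)$ is alternating, sporadic, the Tits group or of Lie type in characteristic 2, and also if $L$ is an exceptional covering group.

Let $L={}^2G_2(q)$ with $q\ge27$. We use the 2-local structure of $L$ from [W] and [K]. A Sylow 2-subgroup is elementary abelian of order 8 and self-centralizing. So the only block of full defect is the principal block, which is not homogeneous. Blocks of defect at most 1 are nilpotent.

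For a four-subgroup $Q$, the group $C_L(Q)$ is the direct product of $Q$ and a dihedral group with cyclic subgroup $C$ of index 2 and odd order $(q+1)/4$. Also $N_L(Q)=C_L(Q)\rtimes C_3$, where $C_3$ acts without nontrivial fixed points on $C$. The blocks of $C_L(Q)$ with defect group $Q$ correspond to the pairs $\{\lambda,\lambda^{-1}\}$ with $1\ne\lambda\in\mathrm{Irr}(C)$. None of these pairs is fixed by $C_3$. So blocks of $L$ with defect group $Q$ have inertial index 1 and are nilpotent.

In the remaining cases $L=\mathbf G^F/Z_0$, where $\mathbf G$ is simple and simply connected in odd characteristic, $F$ is a Frobenius map, and $Z_0$ is central. Let $\mathbf G\le\tilde{\mathbf G}$ be the regular embedding used in [ZZ]. By [JZZ, Proposition 3.8], a homogeneous block of $\mathbf G^F$ is nilpotent or is covered by a nilpotent block of $\tilde{\mathbf G}^F$.

Assume that $c$ is not nilpotent. Let $\tilde L/L$ be the Hall $2'$-subgroup of the abelian group $(\tilde{\mathbf G}^F/Z_0)/L$. The Lie type part of the proof of [ZZ, Proposition 3.1], where $\tilde L$ is called $Y'$, deduces two facts. First, a nilpotent block of $\tilde L$ covers $c$. Second, the action of the full group $\mathrm{Aut}(L)$ extends to $\tilde{\mathbf G}^F/Z_0$, and hence to $\tilde L$. That part of the proof uses only that $c$ is faithful, homogeneous and not nilpotent. By Lemma 4.2(a), all blocks of $\tilde L$ covering $c$ are nilpotent. ∎

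**Theorem 5.2.** *For every graded group $G$, every real homogeneous block $b$ of $G^+$ satisfies* (I).

*Proof.* Put $Z=O_{2'}(Z(G^+))$ and use induction on $|G^+:Z|$. If $G^+=Z$, Theorem 3.1 applies. Otherwise let $N$ be minimal among the characteristic subgroups of $G^+$ properly containing $Z$. Then $N\trianglelefteq G$, and $N/Z$ is characteristically simple. Let $c$ be a block of $N$ covered by $b$, and let $A$ be the stabilizer of $b$ in $\mathrm{Aut}(G^+)$.

Suppose first that the stabilizer $S$ of $c$ in $G$ is proper. Any element of $A$ can be modified by an inner automorphism so as to fix $c$. Hence the Fong–Reynolds correspondent of $b$ in $S^+$ is homogeneous. It satisfies (I) by induction, and Lemma 2.3 finishes this case.

We may therefore assume that $G$ fixes $c$. Hypothesis (ii) of Proposition 4.4 holds by induction, since $|G^+:N|<|G^+:Z|$. It suffices to show that $c$ satisfies (I) in $N_y$ for every $y\in\mathrm{Inv}(EN/N)$. Indeed, (4.1) and Lemma 2.1(c) then give
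$$\ell(b,X)=r(b)\sum_{y\in\mathrm{Inv}(EN/N)}|X\cap y\cap E|=r(b)\,|X\cap E|.$$

If the coset $y$ contains no involution, there is nothing to prove. So let $y=tN$ with $t^2=1$. If $N/Z$ is abelian, then $N$ is a nilpotent group. Thus $c$ is nilpotent, and Theorem 3.1 applies.

Otherwise $N=ZL_1\cdots L_s$ is a central product, where the $L_i$ are quasisimple and $Z(L_i)\le Z$. The block $c$ inflates to a block $c_0\otimes c_1\otimes\cdots\otimes c_s$ of $Z\times L_1\times\cdots\times L_s$.

We claim that each $c_i$ with $i\ge1$ is homogeneous. To a character $\psi_0\otimes\cdots\otimes\psi_s\in\mathrm{IBr}(c)$, attach the multiset of isomorphism types of the pairs $(L_i,\psi_i)$ for $i\ge1$. The group $A$ permutes the $L_i$ and is transitive on $\mathrm{IBr}(c)$, as shown in the proof of Proposition 4.4. So this multiset does not depend on the character. Varying a single $\psi_i$ proves the claim.

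The element $t$ acts on $Z\times L_1\times\cdots\times L_s$, permuting the factors. The kernel of the map onto $N$ is central, of odd order and $t$-stable. So is the product of the subgroups of the $Z(L_i)$ which act trivially on the $c_i$. By two applications of Lemma 2.4(a), we may replace $N$ by the direct product and assume that each $Z(L_i)$ acts faithfully on $c_i$.

Choose groups $\tilde L_i$ by Theorem 5.1. If $t$ normalizes $L_i$, it extends to an automorphism of $\tilde L_i$ with square 1. If $t$ interchanges $L_i$ and $L_{i'}$, take $\tilde L_{i'}$ to be a copy of $\tilde L_i$, and let $t$ interchange them. In this case $c_{i'}$ corresponds to the dual of $c_i$, so its covering blocks are also nilpotent.

Thus $\langle t\rangle$ acts on $\tilde N=Z\times\tilde L_1\times\cdots\times\tilde L_s$. The quotient $\tilde N/N$ is abelian of odd order, and all blocks of $\tilde N$ covering $c$ are nilpotent. Corollary 4.5, applied to $\tilde N\rtimes\langle t\rangle$, shows that $c$ satisfies (I) in $N\langle t\rangle$. ∎

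If $G^+$ is solvable, so are all groups met in the induction, and Theorem 5.1 is not used.

## 6. Proofs of the main results

Now let $G$ be any finite group. Grade $\hat G=G\times\langle\sigma\rangle$, where $\sigma$ has order 2, by $\hat G^+=G$. Since $\sigma*g=g^{-1}$, the $\hat G$-fixed blocks and characters are the real ones in the usual sense. Moreover,
$$\theta_{\hat G}=\sum_{\chi\in\mathrm{Irr}(G)}\epsilon(\chi)\chi.$$

Let $B$ be real and non-principal, with defect pair $(D,E)$ defined by an element $x$ of a real defect class. The group
$$\hat E=D\cup(E\setminus D)\sigma$$
fixes $x$, which lies in the support of the block idempotent. It has order $2|D|$, so it is an extended defect group of $B$ in $\hat G$. For the principal block, $D\times\langle\sigma\rangle$ is an extended defect group, because it is a Sylow 2-subgroup of $\hat G$.

**Proof of Theorem 2.** The number $[(\Phi_\varphi)_{C_G(t)},1_{C_G(t)}]$ is the multiplicity of $\varphi$ in the permutation module on $t^G$. So the first formula is Theorem 5.2 with $X=t^G\sigma$.

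The character $\Phi_\varphi$ vanishes on elements of even order. By (3.2) with $u=1$, the number $\epsilon(\Phi_\varphi)=[\Phi_\varphi,\theta_{\hat G}]$ is therefore the multiplicity of $\varphi$ in $k[\mathrm{Inv}(\hat G)]$. Summing over classes gives the formula for $\epsilon(\Phi)$. ∎

**Proof of Theorem 3.** By Brauer's second main theorem, the sum is the coefficient of $\varphi$ in $s\mapsto\theta_{\hat G}(us)$. By (3.2), this coefficient is $\ell(b,Y_u)$. Apply Lemma 2.4(b) to $C_G(u)\times\langle\sigma\rangle$ with $P=\langle u\rangle$. The image of $b$ modulo $P$ has one simple module. If it is real, it satisfies (I) by Theorem 5.2. The description of extended defect groups above gives the three cases. ∎

**Proof of Theorem 1.** By Theorem 3.1 and (3.1),
$$\epsilon(\chi_\lambda)=[\delta^{-1}\theta_{\hat E},\lambda]=\frac1{|D|}\sum_{e\in E\setminus D}\delta(e^2)\lambda(e^2).$$
In the last step we took complex conjugates, which is allowed because indicators are real.

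We remove $\delta$ as in Sambale's proof of [S1, Theorem D]. By [G1, Theorem 5.1], every real 2-block contains a character of height zero with indicator 1. In $B$ this character is $\chi_\mu$ for some linear character $\mu$ of $D$. The numbers $\delta(e^2)\mu(e^2)$ for $e\in E\setminus D$ have absolute value 1 and average 1. So they all equal 1. The bijection $\Gamma(\lambda)=\chi_{\mu\lambda}$ has the required properties. ∎

**Proof of Corollary 4.** By Theorem 1, $\theta_{\hat E}=\sum_\lambda\epsilon(\Gamma(\lambda))\lambda$. The left side of the formula is the value at 1 of the $n$-fold convolution of this function. By the orthogonality relations, this value is
$$|D|^{n-1}\sum_\lambda\epsilon(\Gamma(\lambda))^n\lambda(1)^{2-n}.$$
Here $\lambda(1)=2^{h(\Gamma(\lambda))}$. As in [MS], these power sums determine the multiset of nonzero numbers $\epsilon(\chi)2^{-h(\chi)}$ for $\chi\in\mathrm{Irr}(B)$. ∎

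**Remark.** Homogeneity cannot be dropped from Theorem 2. Let $B$ be the block of $A_5\times S_3$ formed from the principal block of $A_5$ and the block of defect zero of $S_3$. Then $r=3$, and $E\setminus D$ consists of four involutions. But $\sum_\varphi\epsilon(\Phi_\varphi)=4+2+2\ne12$.
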